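\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\HL}{\mathcal H_\Lambda}
\newcommand{\RK}{\mathcal{RK}(G)}
\newcommand{\eps}{\varepsilon}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Tempered repetitivity without quasi-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beckus, Hartnick and Pogorzelski that an almost tempered repetitive weighted Delone set in an amenable unimodular lcsc group satisfies a uniform sub-additive convergence theorem and has a minimal, uniquely ergodic hull. The limit is identified in advance as the best constant in a volume-plus-boundary estimate. This allows us to replace the Ornstein--Weiss quasi-tiling machinery by the computation of one expectation.
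\end{abstract}

\maketitle

\section{Introduction}

A basic principle of aperiodic order says that patterns which recur quickly also recur with well-defined frequencies. For linearly repetitive Delone sets in $\RR^n$ this is a theorem of Lagarias and Pleasants \cite{LP}. Damanik and Lenz \cite{DL} proved a sub-additive version, and Frettl\"oh and Richard \cite{FR} obtained unique ergodicity without finite local complexity. Beckus, Hartnick and Pogorzelski carried these results over to locally compact second countable (lcsc) groups. We reprove their two main results, \cite[Theorems~1.3 and~3.1]{BHP}, under the original hypotheses. The terminology is recalled in Sections~\ref{sec:prelim} and~\ref{sec:conv}, and $|A|$ denotes the Haar measure of $A$.

\begin{theorem}[Strict ergodicity]\label{thm:UE}
Let $G$ be an amenable unimodular lcsc group with a strong F\o lner exhaustion sequence $(T_m)$. Every weighted Delone set $\Lambda$ in $G$ that is almost tempered repetitive with respect to $(T_m)$ has a minimal and uniquely ergodic hull $\HL$.
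\end{theorem}

\begin{theorem}[Sub-additive convergence]\label{thm:conv}
In the setting of Theorem~\ref{thm:UE}, every admissible weight function $w$ over $\HL$ satisfies
\[
\lim_{m\to\infty}\ \sup_{\Pi\in\HL}\left|\frac{w(T_m,\Pi)}{|T_m|}-I_w\right|=0,
\]
where the real number $I_w$ depends on $\Lambda$ and $w$, but not on $(T_m)$.
\end{theorem}

The proof in \cite{BHP} follows the two-step plan of \cite{DL}. One first shows that the largest average of $w$ over the translates of $T_m$ converges. One then observes that a patch with a smaller average would, by repetitivity, lower the largest average at a later scale. In \cite{BHP} both steps use the quasi-tiling theorem of Ornstein and Weiss \cite{OW}, in a refined form from \cite{PS} which controls the boundaries of the disjointified tiles. The first step is a version of the Ornstein--Weiss lemma. The other proofs of that lemma known to us, such as \cite{Gr,Kr,HS}, also fill a large set almost completely with tiles of many different scales.

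We keep the plan, but define $I_w$ at the outset as the infimum of all $t$ for which an estimate
\[
w(A,\Lambda)\le t\,|A|+M\,|\partial_LA|
\]
holds for \emph{all} $A$, with some constant $M$ and some compact set $L$. This shortens both steps.
\begin{itemize}
\item In the first step we only have to improve such an estimate slightly, so there is no need to fill $A$. We scatter translates of a single F\o lner set at random, with small density $\eps$. If this set has averages below $I_w$, we gain an amount of order $\eps$, while the overlaps cost only $O(\eps^2)$. For Theorem~\ref{thm:UE} alone, Fubini's theorem suffices instead (Remark~\ref{rem:additive}).
\item In the second step the estimate applies directly to what is left of a F\o lner set after a patch is removed. This remainder need not be tiled, nor even be almost invariant. The case distinction of \cite{BHP} disappears, and minimality is not needed.
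\end{itemize}

Several ingredients are borrowed. Covering a small fraction of a set by almost disjoint translates is the step that is iterated in \cite{OW,Gr}; our point is that one such step is enough. Placing F\o lner sets by a Poisson process is an idea of Lindenstrauss \cite{Li}. The removal of a patch is taken from \cite{DL}, its approximate form from \cite{FR,BHP}, and the passage from convergence to unique ergodicity is the usual one, as in \cite{DL,BHP}. No result of these papers is used in the proofs.

The metric results \cite[Theorems~1.1 and~1.2]{BHP} assume exact polynomial growth. We derive them from the weaker assumption of volume doubling.

\begin{corollary}[Linear repetitivity]\label{cor:LR}
Let $G$ be an lcsc group with an adapted metric $d'$ whose open balls $B'_t$ around the identity are measurable and satisfy $|B'_{2t}|\le Q|B'_t|$ for some $Q\geq 1$ and all large $t$. If a weighted Delone set is almost linearly repetitive with respect to $d'$, then its hull is minimal and uniquely ergodic.
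\end{corollary}

Section~\ref{sec:prelim} contains the definitions and puts repetitivity into the form in which we use it. Theorem~\ref{thm:conv} is proved in Section~\ref{sec:conv}. Theorem~\ref{thm:UE} and Corollary~\ref{cor:LR} are deduced in Section~\ref{sec:UE}.

\section{Preliminaries on hulls and repetitivity}\label{sec:prelim}

\subsection{Weighted Delone sets and their hulls}

Let $G$ be an lcsc group. Fix a continuous proper left-invariant metric $d$ on $G$, and let $B_t=B_t^{-1}$ be the open ball of radius $t$ around $e$. A \emph{weighted Delone set} is a measure $\Lambda=\sum_{x\in P}\alpha(x)\delta_x$, where $P$ is relatively dense, distinct points of $P$ have distance at least some $r>0$, and $\sigma^{-1}\le\alpha\le\sigma$ for some $\sigma\geq 1$. Its \emph{hull} $\HL$ is the weak-$*$ closure of the set of its left translates $g\Lambda$. We use the standard facts that $\HL$ is compact and metrizable, that $G$ acts on it jointly continuously, and that its elements are weighted Delone sets with the same $r$ and $\sigma$; see \cite{BL,BjHP}.

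For relatively compact $S\subset G$ and Radon measures $\mu,\nu$, let $d_S(\mu,\nu)$ be the infimum of all $\rho>0$ such that
\begin{equation}\label{eq:dS}
|\mu(yB_\rho)-\nu(yB_\rho)|<\rho\quad\text{for all }y\in S\cap(\operatorname{supp}\mu\cup\operatorname{supp}\nu).
\end{equation}
This quantity increases with $S$, and $d_{gS}(g\mu,g\nu)=d_S(\mu,\nu)$.

\begin{lemma}\label{lem:top}
\begin{enumerate}[(a)]
\item For $\Pi\in\HL$, relatively compact $S$ and $\delta>0$ there is $g\in G$ with $d_S(\Pi,g\Lambda)<\delta$.
\item For $f\in C(\HL)$ and $\eps>0$ there are $\delta\in(0,1)$ and a compact set $L=L^{-1}\ni e$ such that $d_L(\Pi,\Phi)\le\delta$ implies $|f(\Pi)-f(\Phi)|\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu,\nu\in\HL$ and $\rho<\min\{r/2,\sigma^{-1}\}$, condition \eqref{eq:dS} says that each atom of either measure in $S$ has a unique partner atom of the other measure at distance less than $\rho$, and that the masses of partners differ by less than $\rho$.

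(a) We may take $S$ compact. Fix such a $\rho<\delta$, let $F$ be the finite set of atoms of $\Pi$ in $S$, and let $\Pi_j=g_j\Lambda\to\Pi$. By the portmanteau theorem, $\Pi_j(xB_\rho)\to\Pi(\{x\})$ for $x\in F$, and $\Pi_j(S\setminus FB_\rho)\to0$. As all masses are at least $\sigma^{-1}$, the required partners exist for large $j$.

(b) Otherwise there are $\Pi_j,\Phi_j\in\HL$ with $d_{B_j}(\Pi_j,\Phi_j)\to0$ and $|f(\Pi_j)-f(\Phi_j)|>\eps$. Any $\varphi\in C_c(G)$ is uniformly continuous and has boundedly many atoms in its support, so pairing partners gives $\Pi_j(\varphi)-\Phi_j(\varphi)\to0$. Along a subsequence, $\Pi_j$ and $\Phi_j$ therefore have a common limit. This contradicts the continuity of $f$.
\end{proof}

\subsection{F\o lner sequences and tempered repetitivity}

From now on $G$ is amenable and unimodular, and $\RK$ denotes its relatively compact Borel subsets. For $L,A\in\RK$ put
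\[
\partial_LA:=\{x\in G:\ Lx\text{ meets both }A\text{ and }G\setminus A\}.
\]
This set is analytic, hence Haar measurable, and it increases with $L$. The following rules are immediate from the definition.
\begin{itemize}
\item We have $\partial_L(Ag)=(\partial_LA)g$.
\item If $A$ is a Boolean combination of $A_1,\dots,A_N$, then $\partial_LA\subset\bigcup_i\partial_LA_i$.
\item If $e\in L$, then $A\setminus\partial_LA=\{x: Lx\subset A\}$.
\end{itemize}

A \emph{strong F\o lner exhaustion sequence} consists of compact sets $T_m$ of positive measure such that $e\in T_m\subset\mathring T_{m+1}$, $\bigcup_mT_m=G$, and $|\partial_LT_m|=o(|T_m|)$ for every compact $L$. We fix such a sequence.

For $W,W'\subset G$ relatively compact, write $W\prec_\delta W'$ if for all $g,h\in G$ there is $k\in G$ with
\[
k^{-1}W\subset h^{-1}W'\quad\text{and}\quad d_W\big((g\Lambda)|_W,(k\Lambda)|_W\big)<\delta.
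\]
In the language of \cite{BHP}, every pattern of size $W$ then $\delta$-occurs in every left translate of $W'$.

\begin{definition}
The weighted Delone set $\Lambda$ is \emph{almost tempered repetitive} with respect to $(T_m)$ if, for every $\delta\in(0,1)$, the numbers
\[
\mathcal R(\delta,m):=\inf\{n:\ \mathring T_m^{-1}\prec_\delta\mathring T_n^{-1}\}
\]
are finite and $\inf_m|T_m|/|T_{\mathcal R(\delta,m)}|>0$.
\end{definition}

This definition compares restricted measures. To remove the restrictions, we shrink $T_m$ to the compact set
\[
S_m:=\{x\in G:\ B_1x\subset T_m\}.
\]
Then $T_m\setminus S_m\subset\partial_{B_1}T_m$ and $\partial_LS_m\subset\partial_{B_1L}T_m$. The sets $S_m$ cover $G$, and the open set $\{x:\overline{B_1}x\subset\mathring T_{m+1}\}$ lies between $S_m$ and $S_{m+1}$. Hence $|S_m|/|T_m|\to1$, and a tail of $(S_m)$ is again a strong F\o lner exhaustion sequence.

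\begin{lemma}\label{lem:R}
Almost tempered repetitivity implies the following property.
\begin{itemize}
\item[(R)] For every $\delta\in(0,1)$ there are $\kappa\ge1$ and integers $n(m)\ge m$ with $|T_{n(m)}|\le\kappa|T_m|$ such that, for all $m$ and all $g,h\in G$, some $k\in G$ satisfies
\begin{equation}\label{eq:R}
S_mk\subset T_{n(m)}h\quad\text{and}\quad d_{S_m^{-1}}(g\Lambda,k\Lambda)<\delta.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{eq:sandwich}
\mathring T_m^{-1}\subset W\prec_\delta W'\subset T_{n(m)}^{-1}.
\end{equation}
Since $B_1$ is open, $S_m^{-1}B_1\subset\mathring T_m^{-1}\subset W$. Restriction to $W$ thus does not change the mass of a ball of radius less than $1$ centred in $S_m^{-1}$. So the element $k$ provided by $W\prec_\delta W'$ satisfies \eqref{eq:R}. Now take $n(m):=\max\{m,\mathcal R(\delta,m)\}$.
\end{proof}

Repetitivity will enter the proofs of Theorems~\ref{thm:UE} and~\ref{thm:conv} only through (R).

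\section{The sub-additive convergence theorem}\label{sec:conv}

\subsection{Weight functions and slopes}

\begin{definition}
A map $w:\RK\times\HL\to\RR$ is an \emph{admissible weight function} if there are $C>0$ and a compact set $K\ni e$ such that the following hold for all $\Pi\in\HL$.
\begin{itemize}
\item[(W1)] $w(\emptyset,\Pi)=0$.
\item[(W2)] If $A'\subset A$, then
\[
|w(A,\Pi)-w(A',\Pi)|\le C\big(|A\setminus A'|+|\partial_KA|+|\partial_KA'|\big).
\]
\item[(W3)] $w(\bigsqcup_iA_i,\Pi)\le\sum_i\big(w(A_i,\Pi)+C|\partial_KA_i|\big)$ for finite disjoint unions.
\item[(W4)] $|w(Ag,\Pi)-w(A,g\Pi)|\le C|\partial_KA|$ for all $g\in G$.
\end{itemize}
In addition one requires:
\begin{itemize}
\item[(W5)] For every strong F\o lner exhaustion sequence $(F_m)$ and every $\eps>0$ there are $\delta>0$ and $m_0$ such that, for $m\ge m_0$ and $\Pi,\Phi\in\HL$,
\[
d_{F_m^{-1}}(\Pi,\Phi)\le\delta\ \Longrightarrow\ |w(F_m,\Pi)-w(F_m,\Phi)|\le\eps|F_m|.
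\]
\end{itemize}
\end{definition}

In \cite{BHP} each of (W2)--(W4) has its own constant and compact set. Passing to the maximum and the union gives the form above.

Fix such a $w$ and put $v(A):=w(A,\Lambda)$.

\begin{definition}
A real number $t$ is a \emph{slope} if there are a compact set $L\supseteq K$ and a constant $M\ge C$ such that
\begin{equation}\label{eq:slope}
v(A)\le t|A|+M|\partial_LA|\quad\text{for all }A\in\RK.
\end{equation}
We define $I_w$ as the infimum of all slopes.
\end{definition}

By (W1) and (W2) we have $|v(A)|\le C(|A|+|\partial_KA|)$. Thus $C$ is a slope, and testing \eqref{eq:slope} on the sets $T_m$ shows that every slope is at least $-C$. So $I_w\in[-C,C]$. No F\o lner sequence appears in the definition of $I_w$.

\subsection{Random translates and upper averages}

The next proposition uses only (W1)--(W3), and no repetitivity.

\begin{proposition}[Convergence of upper averages]\label{prop:OW}
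The numbers
\[
s_m:=\sup_{g\in G}\frac{v(T_mg)}{|T_m|}
\]
converge to $I_w$.
\end{proposition}

\begin{proof}
By \eqref{eq:slope} we have $\limsup_m s_m\le I_w$. For the converse, fix a slope $t\le C$ with associated $L$ and $M$, and write
\[
b(A):=|\partial_LA|,\qquad u(A):=v(A)-t|A|.
\]
Then $u\le Mb$, and $u$ still satisfies (W3). Fix also $\eps\in(0,1)$ and $m$, and put $T:=T_m$. We claim that
\begin{equation}\label{eq:claim}
t+c\ \text{ is a slope, where }\ c:=\eps\Big(s_m-t+2C\eps+7M\frac{b(T)}{|T|}\Big).
\end{equation}
Granting this, we have $I_w\le t+c$. Since $L$ and $M$ depend only on $t$, letting $m\to\infty$ gives
\[
I_w-t\le\eps\big(\liminf_m s_m-t+2C\eps\big).
\]
Now let $t\to I_w$, divide by $\eps$, and let $\eps\to0$. This gives $\liminf_m s_m\ge I_w$, as required.

To prove \eqref{eq:claim}, let $A\in\RK$ and $D:=A\setminus\partial_TA=\{g:Tg\subset A\}$. Any points $g_1,\dots,g_N\in D$ define a partition of $A$ into the sets
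\[
A_i:=Tg_i\setminus\bigcup_{j\ne i}Tg_j\quad(1\le i\le N),\qquad A_0:=A\setminus\bigcup_{i=1}^NA_i.
\]
Their boundaries satisfy
\begin{equation}\label{eq:bdry}
b(A_0)\le b(A)+Nb(T),\qquad b(A_i)\le b(T)+\sum_{j\ne i}|Tg_i\cap(\partial_LT)g_j|.
\end{equation}
The first bound is the rule for Boolean combinations. For the second, let $x\in\partial_LA_i\setminus\partial_L(Tg_i)$. By the same rule, $x\in(\partial_LT)g_j$ for some $j\ne i$. Moreover $Lx$ meets $Tg_i$, hence is contained in it, and so $x\in Tg_i$.

By (W2) and $|t|\le C$, for $i\ge1$ we have
\[
u(A_i)\le(s_m-t)|T|+2C\sum_{j\ne i}|Tg_i\cap Tg_j|+Mb(T)+Mb(A_i).
\]
Insert this and $u(A_0)\le Mb(A_0)$ into the inequality $u(A)\le\sum_{i=0}^N(u(A_i)+Mb(A_i))$ from (W3). With \eqref{eq:bdry} we obtain
\begin{equation}\label{eq:det}
\begin{split}
u(A)\le{}&2Mb(A)+N\big((s_m-t)|T|+5Mb(T)\big)\\
&+\sum_{i\ne j}\big(2C|Tg_i\cap Tg_j|+2M|Tg_i\cap(\partial_LT)g_j|\big),
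\end{split}
\end{equation}
where the sum runs over ordered pairs.

We now average the right-hand side. Let $N$ be Poisson distributed with mean $a:=\eps|D|/|T|$, so that $\EE[N(N-1)]=a^2$. Given $N$, let the $g_i$ be independent and uniform in $D$. (If $|D|=0$, then $N=0$ and \eqref{eq:avg} below is immediate.) Fubini's theorem and unimodularity give $\int_G|F\cap Eg|\,dg=|F||E|$ for measurable $E$ and $F$. Hence, for $E=T$ and for $E=\partial_LT$,
\[
\EE\sum_{i\ne j}|Tg_i\cap Eg_j|\le a^2\,\frac{|T||E|}{|D|}=\eps^2|D|\frac{|E|}{|T|}.
\]
Taking expectations in \eqref{eq:det} and using $5\eps+2\eps^2\le7\eps$, we find
\begin{equation}\label{eq:avg}
u(A)\le2Mb(A)+c|D|\le c|A|+(2M+|c|)\,|\partial_{L\cup T}A|.
\end{equation}
Since $A$ was arbitrary, this proves \eqref{eq:claim}.
\end{proof}

\begin{remark}[The additive case]\label{rem:additive}
Theorem~\ref{thm:UE} only needs the case $v(A)=\int_A\psi$ with $\psi$ bounded and continuous. Here no random choice is necessary. For $x\in T=T_m$ we have $xA\triangle A\subset\partial_{T^{-1}}A$, and therefore
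\[
v(A)-\|\psi\|_\infty|\partial_{T^{-1}}A|\le\frac1{|T|}\int_Tv(xA)\,dx=\frac1{|T|}\int_Av(Tg)\,dg\le s_m|A|.
\]
So $s_m$ is itself a slope, and $s_m\ge I_w$ for every $m$.
\end{remark}

\subsection{Proof of the convergence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $\eps>0$. Choose $\delta\in(0,1)$ by applying (W5) to a tail of $(S_m)$, and then $\kappa$ and $n=n(m)$ by (R). Below, all error terms are uniform in $\Pi\in\HL$ and $h\in G$.

Given $m$, $\Pi$ and $h$, Lemma~\ref{lem:top}(a) provides $g$ with $d_{S_m^{-1}}(\Pi,g\Lambda)<\delta$. Choose $k$ as in \eqref{eq:R} and consider the numbers
\[
w(T_m,\Pi),\quad w(S_m,\Pi),\quad w(S_m,g\Lambda),\quad w(S_m,k\Lambda),\quad v(S_mk).
\]
The first and last of the four consecutive differences are $o(|T_m|)$, by (W2) and (W4) respectively. For large $m$ the other two are at most $\eps|S_m|$ in absolute value, by (W5). Thus, for all large $m$ and all $\Pi$ and $h$, there is $k$ with
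\begin{equation}\label{eq:copy}
S_mk\subset T_nh\quad\text{and}\quad|w(T_m,\Pi)-v(S_mk)|\le3\eps|T_m|.
\end{equation}

Let $t$ be a slope with associated $L$ and $M$, and put $b(A):=|\partial_LA|$. Applying \eqref{eq:slope} to $S_mk$ gives
\begin{equation}\label{eq:upper}
\frac{w(T_m,\Pi)}{|T_m|}\le t+3\eps+o(1).
\end{equation}
For the lower bound, split $T_nh$ into $S_mk$ and the remainder $E:=T_nh\setminus S_mk$, for which $b(E)\le b(T_n)+b(S_m)$. Using (W3), then \eqref{eq:slope} for $E$, and then \eqref{eq:copy}, we get
\[
v(T_nh)\le w(T_m,\Pi)+3\eps|T_m|+t\big(|T_n|-|S_m|\big)+3M\big(b(T_n)+b(S_m)\big).
\]
The supremum of the left-hand side over $h$ is $s_n|T_n|$. The last term is $o(|T_m|)$, because $n\ge m$ and $|T_n|\le\kappa|T_m|$. Since $s_n\to I_w$ by Proposition~\ref{prop:OW}, we conclude that
\begin{equation}\label{eq:lower}
\frac{w(T_m,\Pi)}{|T_m|}\ge t-\kappa\,(t-I_w)-3\eps-o(1).
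\end{equation}
The constant $\kappa$ does not depend on $t$, so we may choose $t$ with $\kappa(t-I_w)\le\eps$. Then \eqref{eq:upper} and \eqref{eq:lower} place $w(T_m,\Pi)/|T_m|$ within $4\eps+o(1)$ of $I_w$, uniformly in $\Pi$.
\end{proof}

\section{Minimality and unique ergodicity}\label{sec:UE}

\subsection{The tempered case}

\begin{proof}[Proof of Theorem~\ref{thm:UE}]
For real-valued $f\in C(\HL)$ put
\[
w_f(A,\Pi):=\int_Af(g\Pi)\,dg.
\]
Axioms (W1)--(W3) are clear, and (W4) holds without error term by unimodularity. To check (W5), take $L$ and $\delta$ from Lemma~\ref{lem:top}(b). Let $F$ be compact and $d_{F^{-1}}(\Pi,\Phi)\le\delta$. Whenever $Lg\subset F$, we have $d_L(g\Pi,g\Phi)=d_{(Lg)^{-1}}(\Pi,\Phi)\le\delta$. Hence
\[
|w_f(F,\Pi)-w_f(F,\Phi)|\le\eps|F|+2\|f\|_\infty|\partial_LF|,
\]
which gives (W5).

By amenability, $\HL$ carries an invariant probability measure. For any such measure $\mu$, Fubini's theorem and Theorem~\ref{thm:conv} yield
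\[
\int f\,d\mu=\int\frac{w_f(T_m,\Pi)}{|T_m|}\,d\mu(\Pi)\longrightarrow I_{w_f}.
\]
Thus $\mu$ is unique.

Suppose that $Y$ is a non-empty proper closed invariant subset of $\HL$. Then $\Lambda\notin Y$, so there is $f\in C(\HL)$ with $f(\Lambda)=1$ and $f|_Y=0$. Take $L$ and $\delta$ from Lemma~\ref{lem:top}(b) with $\eps=1/2$, and choose $m$ with $L\subset S_m$. By (R) with $g=e$, every set $T_{n(m)}h$ contains some $k$ with $f(k\Lambda)\ge1/2$. The compact set $T_{n(m)}^{-1}\{f\ge1/2\}$ therefore contains the orbit of $\Lambda$, and so equals $\HL$. But it is disjoint from $Y$, since $Y$ is invariant. This contradiction proves minimality.
\end{proof}

\subsection{Doubling metrics and linear repetitivity}

A metric $d'$ on an lcsc group is \emph{adapted} if it is left-invariant, its balls are relatively compact, and some ball $B'_{r_0}$ is a neighbourhood of $e$. It need not be continuous. Compact sets are $d'$-bounded, and $B'_{t+r_0}$ contains both the closure of $B'_t$ and a neighbourhood of $B'_t$. We call $\Lambda$ \emph{almost linearly repetitive} with respect to $d'$ if for every $\delta\in(0,1)$ there is $c\ge1$ with $B'_t\prec_\delta B'_{ct}$ for all $t\ge1$. Closeness of patches is still measured as in Section~\ref{sec:prelim}.

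\begin{proof}[Proof of Corollary~\ref{cor:LR}]
By doubling, $|B'_t|$ grows at most polynomially. Since $B'_{r_0}g^j\subset B'_{r_0+|j|d'(e,g)}$ for $j\in\mathbb Z$, the same is true of the modular function along the powers of any $g$. Hence $G$ is unimodular.

We select radii by the usual pigeonhole argument. Divide $[2^m,2^{m+1}]$ into $m$ intervals of length $2\ell_m$, where $\ell_m:=2^{m-1}/m\to\infty$. For large $m$, the midpoint $r_m$ of one of them satisfies
\[
|B'_{r_m+\ell_m}\setminus B'_{r_m-\ell_m}|\le\frac{|B'_{2^{m+1}}|}{m}\le\frac Qm\,|B'_{2^m}|.
\]
Let $T_m=T_m^{-1}$ be the closure of $B'_{r_m}$. For compact $L$ and large $m$, the set $\partial_LT_m$ lies in the above annulus. Also
\[
B'_{2^m}\subset\mathring T_m\subset T_m\subset B'_{2^{m+1}}\quad\text{for large }m.
\]
So a tail of $(T_m)$ is a strong F\o lner exhaustion sequence, and $G$ is amenable.

Given $\delta$ and the corresponding $c$, choose an integer $j$ with $2^j\ge2c$. Along this tail, \eqref{eq:sandwich} holds with $W=B'_{2^{m+1}}$, $W'=B'_{c2^{m+1}}$ and $n(m)=m+j$. Moreover $|T_{m+j}|\le Q^{j+1}|T_m|$. Thus (R) holds, and the proof of Theorem~\ref{thm:UE} applies.
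\end{proof}

\begin{thebibliography}{BjHP22}

\bibitem[BL04]{BL}
M.~Baake and D.~Lenz, \emph{Dynamical systems on translation bounded measures: pure point dynamical and diffraction spectra}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1867--1893.

\bibitem[BHP20]{BHP}
S.~Beckus, T.~Hartnick and F.~Pogorzelski, \emph{Linear repetitivity beyond abelian groups}, arXiv:2001.10725.

\bibitem[BjHP22]{BjHP}
M.~Bj\"orklund, T.~Hartnick and F.~Pogorzelski, \emph{Aperiodic order and spherical diffraction, II: translation bounded measures on homogeneous spaces}, Math. Z. \textbf{300} (2022).

\bibitem[DL01]{DL}
D.~Damanik and D.~Lenz, \emph{Linear repetitivity, I. Uniform subadditive ergodic theorems and applications}, Discrete Comput. Geom. \textbf{26} (2001), 411--428.

\bibitem[FR14]{FR}
D.~Frettl\"oh and C.~Richard, \emph{Dynamical properties of almost repetitive Delone sets}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 531--556.

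\bibitem[Gro99]{Gr}
M.~Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps: I}, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem[HS22]{HS}
T.~Hauser and F.~M.~Schneider, \emph{Entropy of group actions beyond uniform lattices}, arXiv:2202.02088.

\bibitem[Kri07]{Kr}
F.~Krieger, \emph{Le lemme d'Ornstein--Weiss d'apr\`es Gromov}, MSRI Publications \textbf{54} (2007), 99--111.

\bibitem[LP03]{LP}
J.~C.~Lagarias and P.~A.~B.~Pleasants, \emph{Repetitive Delone sets and quasicrystals}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 831--867.

\bibitem[Lin01]{Li}
E.~Lindenstrauss, \emph{Pointwise theorems for amenable groups}, Invent. Math. \textbf{146} (2001), 259--295.

\bibitem[OW87]{OW}
D.~S.~Ornstein and B.~Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem[PS16]{PS}
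F.~Pogorzelski and F.~Schwarzenberger, \emph{A Banach space-valued ergodic theorem for amenable groups and applications}, J. Anal. Math. \textbf{130} (2016), 19--69.

\end{thebibliography}

\end{document}
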